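\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\wt}{\widetilde}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The canonical trace of algebras with straightening laws}
\author{Claude}
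\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay homogeneous algebra with straightening laws on a poset with a least and a greatest element. We show that $R$ is Gorenstein on the punctured spectrum if and only if it is a Segre product of Gorenstein algebras of the same kind. Its canonical trace is then a power of the maximal ideal. This classifies the nearly Gorenstein algebras in this class, and extends the theorem of Herzog, Hibi and Stamate on Hibi rings to algebras which need not be toric, normal or integral. We prove a similar theorem for Cohen--Macaulay toric rings of arbitrary $(0,1)$-polytopes, and we compute the canonical trace of every Hibi ring.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $R$ be a standard graded Cohen--Macaulay algebra over a field $K$, with graded maximal ideal $\mm$ and canonical module $\omega_R$. The {\em canonical trace} $\tr(\omega_R)$ is the ideal generated by the images of all homomorphisms $\omega_R\to R$. Its zero set is the non-Gorenstein locus of $R$, see \cite[Lemma 2.1]{HHS}. Hence it contains a power of $\mm$ exactly when $R$ is Gorenstein on the punctured spectrum. If it contains $\mm$ itself, then $R$ is called {\em nearly Gorenstein}.

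Herzog, Hibi and Stamate \cite[Theorem 5.4]{HHS} classified the nearly Gorenstein Hibi rings. They belong to those posets whose connected components are pure, with ranks differing by at most one. Herzog, Mohammadi and Page \cite[Theorem 3.4]{HMP} showed that purity of the components alone characterizes the Gorenstein property on the punctured spectrum. For an arbitrary Hibi ring the radical of the canonical trace was found by Miyazaki and Page \cite{MP}, see also Rose \cite{Rose}. Hall, K\"olbl, Matsushita and Miyashita \cite[Theorem 1.4]{HKMM} extended the nearly Gorenstein classification to $(0,1)$-polytopes with the integer decomposition property. In each of these classifications the rings that occur are Segre products of Gorenstein rings, and the proofs rest on the monomial description of $\omega_R$.

Hibi rings were introduced in \cite{Hibi} as examples of algebras with straightening laws (ASLs) on distributive lattices. Schubert cycles are further examples. Their canonical trace was computed by Kimura \cite{Kimura}, after work of Ficarra, Herzog, Stamate and Trivedi \cite{FHST} on determinantal rings and of Miyazaki \cite{MiyazakiCTR}. For a general ASL the coefficients of the straightening relations are arbitrary, and no comparable description of $\omega_R$ is at hand. We show that the classification nevertheless holds for all Cohen--Macaulay homogeneous ASLs on {\em bounded} posets, that is, posets with a least and a greatest element. The field is arbitrary, the poset need not be a lattice, and the algebra need not be a domain.

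In Section~\ref{sec:basic} we recall the facts on ASLs which we need. The scheme $X=\Proj R$ contains a line for each coatom of the poset, and Lemma~\ref{lem:degrees} shows that a line bundle on $X$ is determined by its degrees on these lines. Section~\ref{sec:extension} contains a criterion for extending a morphism from a hyperplane section of a singular variety.

Section~\ref{sec:product} is the core of the paper. In Theorem~\ref{thm:product} we prove that if a line bundle takes $r$ different degrees on the coatom lines, then the poset is a direct product of $r$ posets and $R$ is the corresponding Segre product.

In Section~\ref{sec:nearly} this is applied to the canonical sheaf. Our main result, Theorem~\ref{thm:main}, states that the following are equivalent: (i) $R$ is Gorenstein on the punctured spectrum, (ii) $\tr(\omega_R)$ is a power of $\mm$, (iii) $R$ is a Segre product of Gorenstein ASLs. In particular, $R$ is nearly Gorenstein if and only if it is Gorenstein or the Segre product of two Gorenstein ASLs whose $a$-invariants differ by one, see Corollary~\ref{cor:nearly}. By Corollary~\ref{cor:distributive}, the condition of Herzog, Hibi and Stamate is necessary for {\em any} homogeneous ASL on a distributive lattice to be nearly Gorenstein. Remark~\ref{rem:sharp} shows that the theorem fails without the least element, without the greatest element, or without homogeneity.

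Section~\ref{sec:toric} returns to toric rings, and its arguments are more elementary. Theorem~\ref{thm:zeroone} replaces the integer decomposition property in the theorem of \cite{HKMM} by the Cohen--Macaulay property, and it covers every power of $\mm$. For stable set rings of perfect and of $h$-perfect graphs the punctured spectrum had been treated in \cite{HS} and \cite{MiyazakiH}. Finally, Theorem~\ref{thm:hibi} gives the canonical trace of an arbitrary Hibi ring in terms of the cycles of a Hasse diagram. For the other algebras in this paper we determine the trace only when it contains a power of $\mm$.

\section{Basic properties of algebras with straightening laws}
\label{sec:basic}

Let $\Pi$ be a finite poset. A standard graded $K$-algebra $R$ with $\Pi\subset R_1$ is a {\em homogeneous ASL} on $\Pi$ if
\begin{enumerate}
\item[(1)] the products $\alpha_1\cdots\alpha_k$ with $\alpha_1\leq\dots\leq\alpha_k$ form a $K$-basis of $R$, and
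\item[(2)] for incomparable $\alpha,\beta$ the product $\alpha\beta$ is a linear combination of products $\gamma\delta$ with $\gamma\leq\delta$, $\gamma<\alpha$ and $\gamma<\beta$.
\end{enumerate}
Such an algebra is reduced of dimension $\rank\Pi+1$, and the relations in (2) generate its defining ideal. A least element of $\Pi$ is a non-zerodivisor. If $F\subseteq\Pi$ is a {\em filter}, that is, an upward closed subset, then $R_F=R/(\Pi\setminus F)$ is a homogeneous ASL on $F$. We refer to \cite{DEP} and \cite[Chapter 7]{BH} for these facts. By Conca and Varbaro \cite[Corollary 3.9]{CV}, $R$ is Cohen--Macaulay if and only if the order complex of $\Pi$ is Cohen--Macaulay over $K$.

In this section and in Section~\ref{sec:product} we assume that $R$ is Cohen--Macaulay and that $\Pi$ has a least element $s$ and a greatest element $t\neq s$. The {\em atoms} are the elements covering $s$, and the {\em coatoms} are those covered by $t$. We set
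\[
X=\Proj R,\qquad n=\dim X=\rank\Pi,\qquad X_F=\Proj R_F,\qquad X_\alpha=X_{[\alpha,t]}.
\]
Then $X_t$ is a rational point, which we denote by $o$, and $X_c$ is a line through $o$ for each coatom $c$. The zero scheme of $s$ is the reduced Cartier divisor $D=X_{\Pi\setminus\{s\}}$. In particular, $X$ is regular at the generic points of $D$.

The poset $\Pi$ is pure and its intervals are Cohen--Macaulay. Hence each $R_{[\alpha,t]}$ is Cohen--Macaulay. It has the Hilbert series of the Stanley--Reisner ring of a cone, so its $a$-invariant is negative. Therefore
\begin{equation}
\label{eq:cohomology}
H^0(X_\alpha,\Oc(k))=(R_{[\alpha,t]})_k\quad\text{and}\quad H^1(X_\alpha,\Oc(k))=0\quad\text{for } k\geq 0.
\end{equation}

\begin{Lemma}
\label{lem:strata}
Let $F$ and $F'$ be nonempty filters.
\begin{enumerate}
\item[{\em (i)}] Among the elements of $\Pi$ not vanishing at a given point $x\in X$ there is a least one, $\lambda(x)$. One has $x\in X_F$ if and only if $\lambda(x)\in F$.
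\item[{\em (ii)}] $X_{F\cup F'}=X_F\cup X_{F'}$ and $X_{F\cap F'}=X_F\cap X_{F'}$ as schemes. Moreover, $X_\alpha\subseteq X_F$ if and only if $\alpha\in F$.
\item[{\em (iii)}] $H^0(X_F,\Oc)=K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If two different elements were minimal among those not vanishing at $x$, then their product would vanish at $x$ by (2). This gives (i). The formula for the union follows from (i), since all these schemes are reduced, and that for the intersection is clear from the defining ideals. The last part of (ii) holds because $\lambda(x)=\alpha$ at the generic points of $X_\alpha$. For (iii), note that $X_F$ is a union of connected schemes $X_\alpha$, all containing $o$.
\end{proof}

\begin{Lemma}
\label{lem:surface}
Let $n=2$. Then either every line bundle on $X$ is of the form $\Oc(d)$, or $X$ is a smooth quadric $\PP^1\times\PP^1$ and the coatom lines are its two lines through $o$.
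\end{Lemma}

\begin{proof}
Let $c_1,\dots,c_k$ be the coatoms. The relations of $R$ are $c_ic_j=s\ell_{ij}$ for $i\neq j$, with linear forms $\ell_{ij}$. If $k=2$ and $t$ occurs in $\ell_{12}$, then the second alternative holds. If $k\geq3$, then $c_h\ell_{ij}=c_i\ell_{jh}$ for distinct $h,i,j$, and the coefficient of $c_ht$ shows that $t$ does not occur in $\ell_{ij}$.

Thus in all remaining cases $R=R'[t]$ is a polynomial ring over a Cohen--Macaulay algebra $R'$ of dimension $2$, and $X$ is the cone over the connected curve $C=\Proj R'$. Let $\rho\colon X'\to X$ be the blow-up of the vertex. Then $X'$ is a $\PP^1$-bundle over $C$, and $\rho_*\Oc_{X'}=\Oc_X$ because $R'=\bigoplus_{i\geq0}H^0(C,\Oc(i))$. Given a line bundle $\Mc$ on $X$, choose $d$ such that $\rho^*(\Mc(-d))$ has degree $0$ on the fibers. This bundle comes from $C$ and is trivial on the exceptional section, so it is trivial. The projection formula gives $\Mc\cong\Oc(d)$.
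\end{proof}

\begin{Lemma}
\label{lem:degrees}
Let $F$ be a nonempty filter and $\Mc$ a line bundle on $X_F$ which has degree $0$ on $X_c$ for all coatoms $c\in F$. Then $\Mc$ is trivial.
\end{Lemma}

\begin{proof}
We use induction on $|F|$. If $F$ has no least element, then it is the union of two smaller filters $F'$ and $F''$. By Lemma~\ref{lem:strata}, trivializations on $X_{F'}$ and $X_{F''}$ can be rescaled to agree on the intersection, and then they glue.

So we may assume that $F=\Pi$. The case $n\leq1$ is clear, and the case $n=2$ follows from Lemma~\ref{lem:surface}. Let $n\geq3$. By induction $\Mc|_D$ is trivial. Since $R/(s)$ is Cohen--Macaulay of dimension $n$, we have $H^1(D,\Oc(k))=0$ for all $k$. Hence $H^1(X,\Mc(k-1))\to H^1(X,\Mc(k))$ is always surjective. These groups vanish for $k\ll0$ by Serre duality, so they all vanish. Therefore a nowhere vanishing section of $\Mc|_D$ lifts to $X$. The zero set of the lift has codimension at most $1$ if it is nonempty, and it misses the ample divisor $D$. So it is empty.
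\end{proof}

\section{Extending morphisms from a hyperplane section}
\label{sec:extension}

For complex manifolds, Sommese \cite{Sommese} showed that a morphism on a smooth ample divisor extends if its fibers have dimension at least $2$. We need a substitute which allows singularities, any characteristic and small fibers. In return we assume that the variety is covered by subvarieties which the extension ought to contract.

Let $K$ be algebraically closed, $V\subseteq\PP^h$ an irreducible projective variety and $\nu\colon\wt V\to V$ its normalization. Let $L$ be the function field of $V$ and $\eta\in V(L)$ the generic point. Let $s$ be a linear form which is nonzero on $V$, and set $B=(V\cap\{s=0\})_{\red}$.

\begin{Lemma}
\label{lem:extension}
Let $\Mc$ be a line bundle on $V$, and let $p\colon B\to Y$ be a morphism to a closed subscheme $Y\subseteq\PP^m$ with $p^*\Oc(1)\cong\Mc|_B$. Suppose that there is a geometrically integral closed subscheme $Z\subseteq V_L$ of dimension $q\geq1$ with $\eta\in Z(L)$ such that
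\begin{enumerate}
\item[{\em (i)}] $\Mc$ is trivial on $Z$;
\item[{\em (ii)}] $Z_0=(Z\cap\{s=0\})_{\red}$ is geometrically reduced over $L$;
\item[{\em (iii)}] $Z$ is a line if $q=1$.
\end{enumerate}
Then there is a morphism $\wt V\to Y$ which agrees with $p\circ\nu$ on $(\nu^{-1}B)_{\red}$.
\end{Lemma}

\begin{proof}
Let $\sigma_0,\dots,\sigma_m\in H^0(B,\Mc)$ define $p$, and let $\tau$ be a nowhere vanishing section of $\Mc$ on $Z$. The scheme $Z_0$ is geometrically connected: it is a point if $q=1$, and it supports an ample divisor if $q\geq2$. By (ii) we get $H^0(Z_0,\Oc)=L$. Hence $\sigma_i=c_i\tau$ on $Z_0$ with $c_i\in L$, and $(c_0:\dots:c_m)\in Y(L)$. The elements $\wt\sigma_i=c_i\tau(\eta)$ are rational sections of $\Mc$ on $V$, and they do not change if $\tau$ is rescaled.

Let $\Lambda$ be a discrete valuation ring of $L$, essentially of finite type over $K$. We claim:
\begin{enumerate}
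\item[(a)] the $\wt\sigma_i$ belong to $\Mc\otimes\Lambda$ and generate it;
\item[(b)] if the center of $\Lambda$ lies in $B$, then $\wt\sigma_i$ and $\sigma_i$ have the same value at the closed point of $\Spec\Lambda$.
\end{enumerate}
This implies the lemma. Indeed, (a) for the prime divisors of $\wt V$ shows that the $\wt\sigma_i$ are regular sections of $\nu^*\Mc$. Every closed point of $\wt V$ is the center of some $\Lambda$, so they have no common zero. They define a morphism to $Y$, and (b) for the components of $\nu^{-1}B$ shows that it extends $p\circ\nu$.

To prove the claim, choose a finite extension $L'/L$ such that the normalization of $Z_{L'}$ has a rational point $\eta'$ over $\eta$ and a rational point $x$ over $Z_0$. Let $\Lambda'$ be a discrete valuation ring of $L'$ lying over $\Lambda$. It suffices to check (a) and (b) over $\Lambda'$. Let $S$ be the normalization of the closure of $Z_{L'}$ in $V_{\Lambda'}$. It is flat and projective over $\Lambda'$ with geometrically integral generic fiber, so its special fiber $S_0=\sum_{j\geq1} e_jS_j$ is connected. Here the $S_j$ are the irreducible components. The points $\eta'$ and $x$ extend to sections of $S$ over $\Lambda'$.

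Let $H$ be the hyperplane class and $\delta_j=\Mc\cdot H^{q-1}\cdot S_j$. By (i) and flatness, $\sum e_j\delta_j=0$. If $q=1$, then $S=\PP^1_{\Lambda'}$ and there is only one component. If $q\geq2$, then $H\cdot S_j$ is represented by an effective cycle lying over $B$, where $\Mc$ is globally generated, and so $\delta_j\geq0$. In both cases all $\delta_j$ are zero.

We now argue as in Zariski's lemma on fibers. Write $\dv(\tau)=\sum m_jS_j$ and let $e=\min_j m_j/e_j$. Then $\Delta=\dv(\tau)-eS_0$ is an effective $\mathbb{Q}$-Cartier divisor whose support omits some component. If $\Delta\neq0$, then by connectedness some $S_j$ meets this support without being contained in it. This gives $\delta_j=\Delta\cdot H^{q-1}\cdot S_j>0$, a contradiction. Hence $\dv(\tau)=eS_0$. Restriction to a section shows that $e\in\ZZ$. After rescaling $\tau$ by an element of $L'$ we may thus assume that $\tau$ generates $\Mc$ on all of $S$.

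The quotients $\sigma_i/\tau$ are now regular functions without common zero on the scheme $(S\cap\{s=0\})_{\red}$. Their values along the section $x$ are the $c_i$. So the $c_i$ belong to $\Lambda'$ and one of them is a unit. Since $\tau(\eta')$ generates $\Mc\otimes\Lambda'$, this proves (a).

For (b) we first note that $S_0\cap\{s=0\}$ is connected. This is clear if $q=1$. For $q\geq2$ consider the universal hyperplane section of $S$. It is integral, being a projective bundle over $S$. It is proper over the dual projective space of $\PP^h_{\Lambda'}$, which is normal, and its generic fiber over that space is geometrically connected. By Zariski's connectedness theorem all its fibers are connected.

In the situation of (b), the closed points of both sections $x$ and $\eta'$ are rational points of the connected projective scheme $(S_0\cap\{s=0\})_{\red}$. Hence $\sigma_i/\tau$ has the same value at both, namely the residue class of $c_i$. This is (b).
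\end{proof}

\section{Line bundles and Segre products}
\label{sec:product}

We keep the notation and the assumptions of Section~\ref{sec:basic}. The Segre product of graded algebras or modules $T_1,\dots,T_r$ is $T_1\#\cdots\#T_r=\bigoplus_k(T_1)_k\otimes_K\cdots\otimes_K(T_r)_k$.

Let $\Mc$ be a line bundle on $X$, and let $d_1<\dots<d_r$ be the different degrees of $\Mc$ on the coatom lines. We consider the filters
\[
\Pi_i=\{\alpha\in\Pi\colon\ \deg\Mc|_{X_c}=d_i\ \text{ for all coatoms } c\geq\alpha\},
\]
each of which contains $t$, and we set $Y_i=X_{\Pi_i}$.

\begin{Theorem}
\label{thm:product}
With this notation the following hold.
\begin{enumerate}
\item[{\em (i)}] For each $\alpha\in\Pi$ the set $\Pi_i\cap[\alpha,t]$ has a least element $\alpha_i$, and the map $\alpha\mapsto(\alpha_1,\dots,\alpha_r)$ is an isomorphism of posets $\Pi\to\prod_i\Pi_i$.
\item[{\em (ii)}] There is an isomorphism $f=(p_1,\dots,p_r)\colon X\to\prod_iY_i$ which maps each $X_\alpha$ onto $\prod_iX_{\alpha_i}$, such that $p_i$ is the identity on $Y_i$ and $p_i(Y_j)=o$ for $j\neq i$.
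\item[{\em (iii)}] $\Oc_X(1)\cong f^*\Oc(1,\dots,1)$, $\Mc\cong f^*\Oc(d_1,\dots,d_r)$ and $R\cong R_{\Pi_1}\#\cdots\#R_{\Pi_r}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (iii) follows from (i) and (ii) by Lemma~\ref{lem:degrees} and \eqref{eq:cohomology}. We prove (i) and (ii) by induction on $n$. They are trivial for $r=1$, and for $n=2$ they follow from Lemma~\ref{lem:surface}. So let $r\geq2$ and $n\geq3$. Then $Y_i\subseteq D$ for all $i$. Until Step 7 we assume that $K$ is algebraically closed. We construct $f$ first on $D$, then on the normalizations of the components of $X$, and then on $X$.

\medskip
{\em Step 1. The morphism on $D$.} For $\gamma\neq s$ the induction hypothesis gives an isomorphism of posets $[\gamma,t]\cong\prod_i[\gamma_i,t]$ and an isomorphism $(p_i^\gamma)\colon X_\gamma\to\prod_iX_{\gamma_i}$. Here $\gamma_i=t$ if the degree $d_i$ does not occur above $\gamma$. We write $\pi(\gamma)=(\gamma_1,\dots,\gamma_r)$.

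If $s<\beta\leq\gamma$, then $p_i^\beta$ restricts to $p_i^\gamma$. Indeed, by Lemma~\ref{lem:degrees} the pullbacks of $\Oc(1)$ to $X_\gamma$ under the two maps are isomorphic. So $p_i^\beta$ is constant on the fibers of $p_i^\gamma$, which are connected, and both maps are the identity on $X_{\gamma_i}$. By Lemma~\ref{lem:strata}(ii) these maps glue to morphisms $p_i\colon D\to Y_i$. The morphism $f=(p_i)\colon D\to\prod Y_i$ is finite, and Lemma~\ref{lem:degrees} gives
\[
\Oc_D(1)\cong f^*\Oc(1,\dots,1)\quad\text{and}\quad\Mc|_D\cong f^*\Oc(d_1,\dots,d_r).
\]
We fix the first isomorphism. For $y=(y_1,\dots,y_r)\in\prod\Pi_i$ the product $\prod p_i^*y_i$ is then an element of $H^0(D,\Oc(1))=R_1/Ks$. Let $w_y$ be its representative in the span of $\Pi\setminus\{s\}$. For $\gamma\neq s$ we have
\begin{equation}
\label{eq:w}
w_y|_{X_\gamma}\neq0\quad\Longleftrightarrow\quad\pi(\gamma)\leq y.
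\end{equation}

For an irreducible component $V$ of $X$, let $J(V)$ be the set of those $i$ for which $p_i$ is not constant on $V\cap D$. Note that $V\cap D$ is connected and is a union of components of $D$. We call $V$ {\em mixed} if $|J(V)|\geq2$.

Mixed components exist. By \cite{Hartshorne} the connected Cohen--Macaulay scheme $X$ is connected in codimension one. If $\dim V\cap V'=n-1$, then $V\cap V'\cap D$ has positive dimension, so $J(V)\cap J(V')\neq\emptyset$ since $f$ is finite. If no component were mixed, all $J(V)$ would therefore be the same one-element set. But their union is $\{1,\dots,r\}$.

\medskip
{\em Step 2. If $V$ is mixed, then each $p_i$ extends to a morphism $p_i^V\colon\wt V\to Y_i$.} Here extension is meant as in Lemma~\ref{lem:extension}. The assertion is clear for $i\notin J(V)$. Let $j=\min J(V)$ and $\Nc=\Mc(-d_j)$. On $(V\cap D)_{\red}$ the bundle $\Nc$ is the pullback of a very ample line bundle on $\prod_{i\in J(V)\setminus\{j\}}Y_i$. We will construct a subscheme $Z$ as in Lemma~\ref{lem:extension} for $\Nc$. This extends all $p_i$ with $i\neq j$. The same argument for $\Mc^{-1}$, where $\max J(V)$ plays the role of $j$, then extends $p_j$.

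Choose a component of $V\cap D$ on which $p_j$ is not constant, and let $\xi$ be its generic point. It is a component of $X_\beta$ for an atom $\beta$. Write
\[
X_\beta=Y'\times Y'',\quad\text{where}\quad Y'=\prod_{i\neq j}X_{\beta_i},\quad Y''=X_{\beta_j},\quad q=\dim Y''\geq1.
\]
If $\beta_i\neq t$, then $i\in J(V)$. Hence $\Nc|_{X_\beta}$ is the pullback of a very ample line bundle on $Y'$. By \eqref{eq:cohomology} and the K\"unneth formula, $H^1(X_\beta,\Nc^k)=0$ for $k\geq0$, and $\bigoplus_{k\geq0}H^0(X_\beta,\Nc^k)$ is a standard graded algebra whose $\Proj$ is $Y'$.

We move $X_\beta$ inside $X$. Its ideal is $I=(\gamma\colon\gamma\not\geq\beta)$. Since $\beta$ is an atom, the straightening relations give $\beta I\subseteq sR$. So multiplication by $\beta/s$ is a homomorphism $\theta\colon I\to R$ of degree $0$. Let $\Lambda_0=K[\mu]_{(\mu)}$, where $\mu$ is an indeterminate. The map
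\[
1-\mu\theta\colon\ I\otimes_K\Lambda_0\longrightarrow R\otimes_K\Lambda_0
\]
is injective modulo $\mu$, so its cokernel is free over $\Lambda_0$ in each degree. Its image is therefore the ideal of a closed subscheme $W\subseteq X_{\Lambda_0}$ which is flat over $\Lambda_0$ and has special fiber $X_\beta$. On $W$ we have $s=\mu\beta$. Where $\beta\neq0$ the ideal $I$ is generated by $s$, so there $W$ is the graph of the function $s/\beta$. In particular $\Oc_{W,\xi}=\Oc_{X,\xi}$. Thus the generic point $\eta$ of $V$ may be viewed as a point of $W$. It has residue field $L=K(V)$, it specializes to $\xi$, and $\mu(\eta)\neq0$.

Let $\Gamma=\bigoplus_{k\geq0}H^0(W,\Nc^k)$. This algebra is flat over $\Lambda_0$, and the vanishing of $H^1$ gives $\Gamma/\mu\Gamma=\bigoplus_{k\geq0}H^0(X_\beta,\Nc^k)$. By Nakayama's lemma $\Gamma$ is generated in degree one and $\Nc$ is globally generated on $W$. We obtain a proper morphism $g\colon W\to\Yc=\Proj\Gamma$ with $g^*\Oc(1)=\Nc$, whose special fiber is the projection $Y'\times Y''\to Y'$. By the fiberwise criterion \cite[11.3.10]{EGA}, $g$ is flat.

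The point $z=g(\xi)$ is a generic point of $Y'$, and $g^{-1}(z)=Y''_{\kappa(z)}$. So $g$ is smooth of relative dimension $q$ at $\xi$, and hence at $\eta$. Let $E\subset W$ be the zero scheme of $\beta$. Since $\beta$ is a non-zerodivisor on $g^{-1}(z)$, the scheme $E$ is flat over a neighborhood of $z$. The fiber $E_z$ is a localization of the reduced scheme $X_{(\beta,t]}$, and by the induction hypothesis it has the same support as $(X_{(\beta_j,t]})_{\kappa(z)}$. So it equals the latter scheme and is geometrically reduced of dimension $q-1$. In a flat projective family, geometric reducedness of the fibers is an open condition \cite[12.2.4]{EGA}, and Hilbert polynomials are locally constant. Therefore the fiber of $E$ over $g(\eta)$ is geometrically reduced of dimension $q-1$. Moreover, if $q=1$, then $Y''$ is a line, and so is the fiber of $W$ over $g(\eta)$.

Now $W\times_\Yc\Spec L$ is a closed subscheme of $X_L$ with $\eta$ as a smooth rational point. Let $Z$ be its irreducible component through $\eta$, with the reduced structure. Then $Z$ is geometrically integral of dimension $q$. It lies in $V_L$, because $\eta$ lies on no other component of $X$. It is a line if $q=1$, and $\Nc$ is trivial on it. On $Z$ the forms $s$ and $\beta$ differ by the scalar $\mu(\eta)\neq0$. So $(Z\cap\{s=0\})_{\red}$ is a union of components of $E\times_\Yc\Spec L$, and it is geometrically reduced. Thus Lemma~\ref{lem:extension} applies.

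\medskip
{\em Step 3. Linear forms on a mixed component.} Let $V$ be mixed and $f^V=(p_i^V)$. The zero scheme $\wt D$ of $s$ on $\wt V$ is connected. It is reduced, since it is a generically reduced Cartier divisor on a normal variety. The bundle $\mathcal{L}=(f^V)^*\Oc(1,\dots,1)\otimes\Oc(-1)$ is trivial on $\wt D$. Since $n\geq 3$, it follows that $\mathcal{L}\cdot H^{n-1}=\mathcal{L}^2\cdot H^{n-2}=0$, where $H$ is the hyperplane class. By the Hodge index theorem \cite[Theorem 9.6.3]{Kleiman}, these two equations imply that $\mathcal{L}$ is numerically trivial. In particular $f^V$ is finite.

Let $a_i\in\Pi_i$ be the value of $\lambda$ at the generic point of $p_i^V(\wt V)$, and set $a=a(V)=(a_1,\dots,a_r)$. Thus $p_i^V(\wt V)\subseteq X_{a_i}$, and $a_i\neq t$ for $i\in J(V)$. Let $u_y^V=\prod(p_i^V)^*y_i$. Then $u_a^V\neq0$. Since $f^V$ is finite, $\prod X_{a_i}$ has dimension at least $n$. So there is no $\gamma\neq s$ with $\pi(\gamma)\leq a$, and $w_a=0$ by \eqref{eq:w}. Hence $u_a^V$ vanishes on $\wt D$, and $u_a^V/s$ is a nonzero section of $\mathcal{L}$. As $\mathcal{L}$ is numerically trivial, this section has no zeros, and $\mathcal{L}$ is trivial.

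We choose the trivialization of $\mathcal{L}$ which agrees on $\wt D$ with the one fixed in Step~1. Then $u_y^V-w_y$ is a section of $\Oc(1)$ vanishing on $\wt D$. Therefore
\begin{equation}
\label{eq:u}
u_y^V=w_y+c_y^Vs\quad\text{with } c_y^V\in K,\qquad\text{and}\qquad u_a^V=c_a^Vs\neq0.
\end{equation}

\medskip
{\em Step 4. All components are mixed, and $c_y^V$ does not depend on $V$.} Let $V$ be mixed, and let $V'$ be another component such that $V\cap V'$ has a component $G$ of dimension $n-1$. By connectedness in codimension one it suffices to compare $V$ and $V'$. All points of $G$ are singular on $X$, so $G\not\subseteq D$. Choose an irreducible closed subvariety $\wt G$ of $\wt V\times_X\wt{V'}$ which maps onto $G$.

We claim that at least two of the maps $p_i^V$ are not constant on $\wt G$. Suppose that $p_k^V$ is constant on $\wt G$ for all $k\neq i$, and pick $j\in J(V)\setminus\{i\}$. By \eqref{eq:u}, the element $a_j\neq t$ does not vanish at the point $p_j^V(\wt G)$, so this point is not $o$. Let $\zeta$ be a generic point of $G\cap D$ and $\gamma=\lambda(\zeta)$. Then $\gamma\neq s$ and $\gamma_j\neq t$. Since $f$ is finite, the closure of $p_i(\zeta)$ in $X_{\gamma_i}$ has dimension $n-2$. But $\sum_k\dim X_{\gamma_k}=\dim X_\gamma\leq n-1$. It follows that $\gamma$ is an atom, that $X_\gamma\cong X_{\gamma_i}\times\PP^1$, and that $p_i(\zeta)$ is a generic point of $X_{\gamma_i}$. So $X_\gamma$ is regular at $\zeta$. Since the atom $\gamma$ does not vanish at $\zeta$, the Cartier divisor $D$ coincides with $X_\gamma$ near $\zeta$. Hence $X$ is regular at $\zeta$, a contradiction.

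A morphism to a projective space which is not constant on $\wt G$ is not constant on an ample divisor of $\wt G$, because $\dim\wt G\geq2$. So two of the $p_i$ are not constant on $G\cap D$, and $V'$ is mixed.

We arrange $U=(u_y^V)$, $U'=(u_y^{V'})$ and $C=(c_y^V-c_y^{V'})$ as matrices. The rows are indexed by $\Pi_i$ and the columns by $\prod_{k\neq i}\Pi_k$, where $p_i^V$ is not constant on $\wt G$. At each point of $\wt G$ the matrices $U$ and $U'$ have rank one, and $U-U'=sC$. Hence $\rank C\leq2$. By the claim, neither the column space nor the row space of $U$ is constant on $\wt G$.

If $\rank C=1$, then wherever $s\neq0$ the matrices $U$ and $C$ have the same column space or the same row space. This is impossible, since $\wt G$ is irreducible.

If $\rank C=2$, then the column and row spaces of $U$ and $U'$ lie in those of $C$. After choosing bases of these two planes we may regard $U,U',C$ as $2\times2$ matrices. Since $f^V$ is finite and $\dim\wt G\geq2$, the values of $U$ fill the quadric $\{\det=0\}\subset\PP^3$. From $\det U=\det(U-sC)=0$ and \eqref{eq:u} we get
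\[
\operatorname{trace}(C^{-1}U)=s=u_a^V/c_a^V.
\]
Both outer terms are linear in $U$, so they agree as bilinear forms on the two planes. The left one has rank $2$. The right one is a multiple of a single entry of the original matrix, so it has rank at most $1$. This contradiction shows that $C=0$.

\medskip
{\em Step 5. The morphism on $X$.} By Step 4 there are linear forms $u_y\in R_1$ which restrict to $u_y^V$ on every $\wt V$. They have no common zero, and since $R$ is reduced they satisfy the relations of the Segre product. So they define a homomorphism
\[
\varphi\colon R_{\Pi_1}\#\cdots\#R_{\Pi_r}\longrightarrow R
\]
and a morphism $f=(p_i)\colon X\to\prod Y_i$ extending the one on $D$. With $\Ac_i=p_i^*\Oc(1)$ we have $\bigotimes\Ac_i=\Oc(1)$ and $u_y=\prod p_i^*y_i$.

The form $u_{a(V)}$ is a nonzero multiple of $s$, so it is nonzero on every component $V'$. Hence $a(V')\leq a(V)$, and by symmetry $a=a(V)$ does not depend on $V$. Since $Y_i=p_i(Y_i)\subseteq X_{a_i}$, the element $a_i$ is the least element of $\Pi_i$. We set $s_i=a_i$ and $\pi(s)=a$. By Step 3, no other element is mapped to $a$.

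Let $D_i$ be the zero scheme of $p_i^*a_i$. It is an effective Cartier divisor containing $o$, and $D=\sum D_i$. Every partial sum of the $D_i$ is Cohen--Macaulay and generically reduced, hence reduced. A component of $X_\beta$, with $\beta$ an atom, lies in $D_i$ if and only if $\beta_i\neq a_i$. As $D$ is reduced, this happens for exactly one $i$. Thus $D_i=X_{F_i}$, where $F_i$ is the filter generated by the atoms $\beta$ with $\beta_i\neq a_i$. By Lemma~\ref{lem:strata}(ii),
\begin{equation}
\label{eq:F}
\gamma\in F_i\quad\Longleftrightarrow\quad X_\gamma\subseteq D_i\quad\Longleftrightarrow\quad\gamma_i\neq a_i.
\end{equation}

A section of $\Ac_i$ which vanishes on $Y_i$ vanishes on every $X_\gamma$ with $\gamma\neq s$, by the K\"unneth formula. So it comes from a section of $\Ac_i(-1)\cong\Oc_X(-\sum_{k\neq i}D_k)$, and it is zero. With \eqref{eq:cohomology} we obtain
\begin{equation}
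\label{eq:h0}
\dim_KH^0(X,\Ac_i)\leq\dim_KH^0(Y_i,\Oc(1))=|\Pi_i|.
\end{equation}

\medskip
{\em Step 6. The maps $\pi$ and $\varphi$ are bijective.} For $b\in\Pi_i$ let $a[i,b]$ be the tuple obtained from $a$ by replacing $a_i$ with $b$.

Let $b\neq a_i$. If $w_{a[i,b]}=0$, then $u_{a[i,b]}=cu_a$ with $c\in K$, so that $p_i^*(b-ca_i)=0$. Restriction to $Y_i$ shows that this is false. By \eqref{eq:w} there is therefore some $\gamma\neq s$ with $\pi(\gamma)\leq a[i,b]$. Every $y\neq a$ lies above a tuple of this form, and $\pi([\gamma,t])$ consists of all tuples above $\pi(\gamma)$. Hence $\pi$ is surjective.

Consider the elements $\gamma\in\Pi$ with $\gamma_k=a_k$ for all $k\neq i$. By \eqref{eq:F} they vanish on the reduced divisor $\sum_{k\neq i}D_k$, so they give linearly independent sections of $\Ac_i$. By \eqref{eq:h0} there are at most $|\Pi_i|$ of them. So each tuple $a[i,b]$ has exactly one preimage under $\pi$.

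Now let $y\neq a$, say $y_i\neq a_i$, and let $\delta\neq s$ be the preimage of $a[i,y_i]$. Suppose that $\pi(\gamma)=y$. By \eqref{eq:F} there is an atom $\beta\leq\gamma$ such that $\pi(\beta)$ differs from $a$ only in position $i$. Then $\pi(\beta)\leq a[i,y_i]\leq\pi(\gamma)$. So $[\beta,\gamma]$ contains a preimage of $a[i,y_i]$, and hence $\gamma\geq\delta$. Since $\pi$ is injective on $[\delta,t]$, the element $\gamma$ is unique.

Thus $\pi$ is bijective. It maps each $[\gamma,t]$ onto the set of tuples above $\pi(\gamma)$, so it is an isomorphism of posets. This proves (i).

The forms $u_y$ are linearly independent. Indeed, given a nontrivial linear relation, choose $y$ maximal with nonzero coefficient and restrict to $X_{\pi^{-1}(y)}$. By \eqref{eq:w} and \eqref{eq:u} exactly one term survives. Since $\dim_KR_1=\prod|\Pi_i|$, it follows that $\varphi$ is surjective. In each degree the dimensions of both its source and its target count the multichains of $\prod\Pi_i$. So $\varphi$ and $f$ are isomorphisms. The other assertions in (ii) hold by the construction in Step 1.

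\medskip
{\em Step 7. Arbitrary fields.} The filters $\Pi_i$ do not change when we pass to the algebraic closure $\bar K$, so we only have to show that the $p_i$ are defined over $K$. For $J\subseteq\{1,\dots,r\}$ let $X^J=X_\alpha$, where $\alpha_i=a_i$ for $i\in J$ and $\alpha_i=t$ otherwise. Over $\bar K$ this scheme becomes $\prod_{i\in J}Y_i$. Let $|J|\geq2$. Take $j=\min J$ and $\Nc=\Mc(-d_j)$, or take $j=\max J$ and $\Nc=\Mc^{-1}(d_j)$. Then $\Nc$ is globally generated on $X^J$ and very ample on $X^{J\setminus\{j\}}$, and the restriction maps $H^0(X^J,\Nc^k)\to H^0(X^{J\setminus\{j\}},\Nc^k)$ are bijective for $k\geq0$. All this can be checked over $\bar K$. The inverses of the restriction maps define the projection $X^J\to X^{J\setminus\{j\}}$ over $K$. Each $p_i$ is a composition of such projections.
\end{proof}

\section{Nearly Gorenstein algebras with straightening laws}
\label{sec:nearly}

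We need the canonical trace of a Segre product. For Gorenstein factors the formula below goes back to \cite[Theorem 4.15]{HHS} and \cite[Theorem 2.5]{HMP}, and the computation is theirs. We include it because our factors need not be domains, and in Section~\ref{sec:toric} they are not known to be Cohen--Macaulay. As usual $\mm^0=R$.

\begin{Lemma}
\label{lem:segre}
Let $T_1,\dots,T_r$ be reduced standard graded $K$-algebras of dimension at least $2$ such that each $Y_i=\Proj T_i$ has a rational point. Assume that $R=T_1\#\cdots\#T_r$ is Cohen--Macaulay, and let $X=\Proj R=\prod Y_i$. Then $\omega_X\cong\Oc(d_1,\dots,d_r)$ if and only if $\omega_{T_i}\cong T_i(d_i)$ for all $i$. In this case
\[
\tr(\omega_R)=\mm^N,\quad\text{where } N=\max_id_i-\min_id_i.
\]
\end{Lemma}

\begin{proof}
The schemes $Y_i$ are Cohen--Macaulay and equidimensional, since $X$ is. As $R$ has depth at least $2$, we have $R_k=H^0(X,\Oc(k))=\bigotimes_iH^0(Y_i,\Oc(k))$. So the injections $(T_i)_k\to H^0(Y_i,\Oc(k))$ are bijective for $k\geq0$. For $k<0$ both sides vanish.

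The sheaf $\omega_X$ is the exterior tensor product of the sheaves $\omega_{Y_i}$. Restricting to the copy of $Y_i$ through a rational point, we see that $\omega_X\cong\Oc(d_1,\dots,d_r)$ if and only if $\omega_{Y_i}\cong\Oc(d_i)$ for all $i$. The modules $\omega_{T_i}$, $\omega_R$ and $\Hom_R(\omega_R,R)$ have depth at least $2$, so they are the modules of twisted global sections of their sheaves. This proves the equivalence, and it gives
\[
\omega_R=T_1(d_1)\#\cdots\#T_r(d_r),\qquad\Hom_R(\omega_R,R)=T_1(-d_1)\#\cdots\#T_r(-d_r).
\]
The evaluation map is multiplication in each factor. The two modules begin in degrees $-\min d_i$ and $\max d_i$, so $\tr(\omega_R)\subseteq\mm^N$. The product of their lowest components is $\bigotimes_i(T_i)_N=R_N$, so equality holds.
\end{proof}

\begin{Theorem}
\label{thm:main}
Let $R$ be a Cohen--Macaulay homogeneous ASL over a field on a bounded poset $\Pi$ with $|\Pi|\geq2$. The following are equivalent:
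\begin{enumerate}
\item[{\em (i)}] $R$ is Gorenstein on the punctured spectrum;
\item[{\em (ii)}] $\tr(\omega_R)=\mm^N$ for some $N\geq0$;
\item[{\em (iii)}] $\Pi\cong\Pi_1\times\dots\times\Pi_r$ and $R\cong T_1\#\cdots\#T_r$, where $r\geq1$, $|\Pi_i|\geq2$, and $T_i$ is a Gorenstein homogeneous ASL on $\Pi_i$.
\end{enumerate}
In this case $N=\max_ia(T_i)-\min_ia(T_i)$, and the factors can be chosen with pairwise different $a$-invariants.
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:segre} shows that (iii) implies (ii) with the stated value of $N$, and (ii) implies (i) by \cite[Lemma 2.1]{HHS}.

If (i) holds, then $\omega_X$ is a line bundle on $X=\Proj R$. We apply Theorem~\ref{thm:product} to $\Mc=\omega_X$ and set $T_i=R_{\Pi_i}$. Each $\Pi_i$ is an upper interval of $\Pi$ containing a coatom, so $T_i$ is Cohen--Macaulay of dimension at least $2$. By Lemma~\ref{lem:segre} we have $\omega_{T_i}\cong T_i(d_i)$. Hence $T_i$ is Gorenstein with $a(T_i)=d_i$, and these numbers are pairwise different.
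\end{proof}

The cases $N\leq1$ and $r=1$ of the theorem read as follows.

\begin{Corollary}
\label{cor:nearly}
Let $R$ and $\Pi$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[{\em (i)}] $R$ is nearly Gorenstein if and only if it is Gorenstein, or it has a decomposition as in Theorem~\ref{thm:main}{\em (iii)} with $r=2$ and $|a(T_1)-a(T_2)|=1$.
\item[{\em (ii)}] If $\Pi$ is not a direct product of two smaller posets and $R$ is Gorenstein on the punctured spectrum, then $R$ is Gorenstein.
\end{enumerate}
\end{Corollary}

For a finite poset $P$ let $\Jc(P)$ be the distributive lattice of its poset ideals. Distributive lattices are Cohen--Macaulay posets, so every homogeneous ASL on $\Jc(P)$ is Cohen--Macaulay. One of these algebras is the Hibi ring $K[P]$. By \cite{Hibi} it is a domain with $a$-invariant $-\rank P-2$, and it is Gorenstein if and only if $P$ is pure.

\begin{Corollary}
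\label{cor:distributive}
Let $P$ be a nonempty finite poset with connected components $P_1,\dots,P_q$, and let $R$ be any homogeneous ASL on $\Jc(P)$.
\begin{enumerate}
\item[{\em (i)}] If $R$ is Gorenstein on the punctured spectrum, then all $P_i$ are pure, and $\tr(\omega_R)=\mm^N$ with $N=\max_{i,j}(\rank P_i-\rank P_j)$.
\item[{\em (ii)}] If $P$ is connected and $R$ is a domain, then $R$ is nearly Gorenstein if and only if $P$ is pure.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Stanley \cite[Theorem 4.4]{Stanley}, a standard graded Cohen--Macaulay domain is Gorenstein if and only if its $h$-vector is symmetric.

(i) In Theorem~\ref{thm:main}(iii) we have $\Pi_i=\Jc(Q_i)$, where $P$ is the disjoint union of the posets $Q_i$. The Hibi ring $K[Q_i]$ has the same Hilbert series as the Gorenstein ring $T_i$, so it is Gorenstein. Hence $Q_i$ is pure and $a(T_i)=-\rank Q_i-2$. The components of $Q_i$ are pure of the same rank as $Q_i$, and the assertion follows.

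(ii) One implication is contained in (i). If $P$ is pure, then the domain $R$ has the Hilbert series of the Gorenstein ring $K[P]$, so it is Gorenstein.
\end{proof}

Since $K[P]=K[P_1]\#\cdots\#K[P_q]$, the converse of (i) holds for Hibi rings by Lemma~\ref{lem:segre}. So \cite[Theorem 5.4]{HHS} and \cite[Theorem 3.4]{HMP} are the case $R=K[P]$.

\begin{Remark}
\label{rem:sharp}
{\em
Theorem~\ref{thm:main} needs the least element, the greatest element and the homogeneity. Let $T$ be the ring defined by the $2$-minors of a generic $2\times3$ matrix $(x_{ij})$. It is a homogeneous ASL on the product $\Pi$ of two chains, with $s=x_{11}$ and $t=x_{23}$, and $\tr(\omega_T)=\mm_T$.

The rings $T/(s)$ and $T/(t)$ are homogeneous ASLs on $\Pi\setminus\{s\}$ and $\Pi\setminus\{t\}$. They are not Gorenstein, and they are nearly Gorenstein by \cite[Proposition 2.3]{HHS}. Their embedding dimension is the prime number $5$, so they are not proper Segre products. Thus (i) does not imply (iii) if one of the two extreme elements is missing.

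Next let $R=T[w]/(w(s-w))$. This is a homogeneous ASL on the poset obtained from $\Pi$ by replacing $s$ with the two incomparable elements $w$ and $s-w$. It is free over $T$ and $\omega_R\cong\omega_T\otimes_TR$ up to a shift. Traces commute with flat base change \cite[Lemma 1.5]{HHS}, so $\tr(\omega_R)=\mm_TR$. This ideal has colength $2$, so it is not a power of $\mm$. Thus (i) does not imply (ii). The same happens for $T[w]/(w(t-w))$, where the greatest element is doubled. It also happens for $T[w]/(w^2-t)$, which is an ASL on $\Pi$ itself in which the greatest element $w$ has degree $1$ and all other elements have degree $2$.
}
\end{Remark}

\section{The canonical trace of toric rings}
\label{sec:toric}

\subsection{Toric rings of $(0,1)$-polytopes}

For a set $A\subseteq\{0,1\}^m$ let
\[
K[A]=K[x^vz\colon v\in A]\subseteq K[x_1,\dots,x_m,z],
\]
graded by the exponent of $z$. Every algebra generated by squarefree monomials of one degree is of this form. So is the Ehrhart ring of a $(0,1)$-polytope with the integer decomposition property, which is the case considered in \cite{HKMM}.

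Higashitani, Padrol and Sanyal \cite{HPS} proved that every $(0,1)$-polytope is a Cartesian product of Minkowski indecomposable polytopes. The combinatorial part of the next proof is a version of their result. We give the argument in the form needed for rings which may not be normal.

\begin{Theorem}
\label{thm:zeroone}
Let $|A|\geq2$ and assume that $R=K[A]$ is Cohen--Macaulay. Then $R$ is Gorenstein on the punctured spectrum if and only if, after a permutation of the coordinates, $A=A_1\times\dots\times A_r$ with $|A_i|\geq2$ and $\omega_{K[A_i]}\cong K[A_i](d_i)$ for some integers $d_i$. In this case
\[
\tr(\omega_R)=\mm^{\max d_i-\min d_i},
\]
so $R$ is nearly Gorenstein if and only if $|d_i-d_j|\leq1$ for all $i,j$. If $R$ is normal, then the factors $K[A_i]$ are Gorenstein.
\end{Theorem}

\begin{proof}
If $A=\prod A_i$, then $R=K[A_1]\#\cdots\#K[A_r]$. So the sufficiency and the formula for the trace follow from Lemma~\ref{lem:segre}. Each $K[A_i]$ is isomorphic to the ring of a face of the polytope $Q=\operatorname{conv}(A)$, hence to an algebra retract of $R$. If $R$ is normal, then $K[A_i]$ is normal, so it is Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. This gives the last assertion.

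Now let $R$ be Gorenstein on the punctured spectrum. We may assume that no coordinate is constant on $A$. Up to a shift, $\omega_R$ is a fractional monomial ideal. For $v\in A$ it becomes invertible after inverting $x^vz$, and an invertible monomial ideal is generated by one monomial. We may take this generator of degree zero, say $x^{b(v)}$ with $b(v)\in\ZZ^m$.

The set $A$ is the vertex set of $Q$. If $v,w$ span an edge of $Q$, then $x^{b(v)-b(w)}$ is a unit in $R[(x^vz)^{-1},(x^wz)^{-1}]$. The monomial units of this ring are the products of integer powers of $x^vz$ and $x^wz$. Hence
\begin{equation}
\label{eq:edge}
b(v)-b(w)\in\ZZ(v-w).
\end{equation}
The faces of $Q$ on which the $k$-th coordinate equals $0$ or $1$ have connected graphs. By \eqref{eq:edge} the function $b(v)_k$ is constant on each of them. So $b(v)_k=c_k+e_kv_k$ for all $v\in A$, with integers $c_k$ and $e_k$.

Partition the coordinates into $r$ blocks according to the values $d_1,\dots,d_r$ of $e_k$. By \eqref{eq:edge}, the direction of each edge is supported in one block. Hence the tangent cone of $Q$ at each vertex is a product with respect to the blocks. As $Q$ is the intersection of these cones, it is a product too, and $A=A_1\times\dots\times A_r$.

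Write $v=(v^{(1)},\dots,v^{(r)})$ accordingly. Then $x^{b(v)-b(w)}=\prod_i(x^{v^{(i)}-w^{(i)}})^{d_i}$ for all $v,w\in A$. These are the transition functions of $\Oc(d_1,\dots,d_r)$. So the canonical sheaf of $\Proj R$ is $\Oc(d_1,\dots,d_r)$, after adding the same integer to all $d_i$ to account for the shift. Lemma~\ref{lem:segre} completes the proof.
\end{proof}

\subsection{Hibi rings}

Let $P$ be a finite poset and $\widehat P=P\cup\{-\infty,+\infty\}$. A map $\rho\colon\widehat P\to\ZZ$ with $\rho(+\infty)=0$ defines the Laurent monomial $u^\rho=z^{\rho(-\infty)}\prod_{p\in P}x_p^{\rho(p)}$. For an edge $e$ of the Hasse diagram of $\widehat P$, with lower end $p$ and upper end $p'$, we set $\rho_e=\rho(p)-\rho(p')$. The Hibi ring $R=K[P]$, its canonical ideal $\omega_R$ and the inverse $\omega_R^{-1}$ are spanned by the $u^\rho$ such that, for all edges $e$,
\begin{equation}
\label{eq:hibi}
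\rho_e\geq0,\qquad\rho_e\geq1,\qquad\rho_e\geq-1,
\end{equation}
respectively. See \cite{Hibi} and \cite[Proposition 3.2, Corollary 3.3]{HMP}.

Let $C$ be a cycle in the undirected Hasse diagram of $\widehat P$. Choose a direction on $C$, and let $C^+$ and $C^-$ be the sets of edges traversed upwards and downwards. We set
\[
\varepsilon(C)=\bigl||C^+|-|C^-|\bigr|\qquad\text{and}\qquad v_C(\rho)=\sum_{e\in C^+}\rho_e=\sum_{e\in C^-}\rho_e.
\]
Neither number depends on the direction. Let $\qq_C$ be the ideal spanned by the monomials $u^\rho\in R$ with $v_C(\rho)\geq\varepsilon(C)$. The next result refines the description of the radical of $\tr(\omega_R)$ in \cite{MP} and \cite{Rose}.

\begin{Theorem}
\label{thm:hibi}
For every finite poset $P$ the canonical trace of $R=K[P]$ is
\[
\tr(\omega_R)=\bigcap_C\qq_C,
\]
where $C$ runs through the cycles with $\varepsilon(C)>0$. This is a primary decomposition, possibly redundant, and $\tr(\omega_R)$ is integrally closed.
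\end{Theorem}

\begin{proof}
We have $\tr(\omega_R)=\omega_R\cdot\omega_R^{-1}$ by \cite[Lemma 1.1]{HHS}. By \eqref{eq:hibi}, a monomial $u^\rho\in R$ lies in this ideal if and only if there is a map $\delta\colon\widehat P\to\ZZ$ with
\[
1\leq\delta_e\leq\rho_e+1\quad\text{for all edges } e.
\]
Replace each edge $e$ by an upward arc of length $-1$ and a downward arc of length $\rho_e+1$. The inequalities say that the increase of $\delta$ along each arc is at most its length. By Gallai's theorem on potentials \cite[Theorem 8.2]{Schrijver}, such an integral $\delta$ exists if and only if no directed cycle has negative length. The two arcs over $e$ have total length $\rho_e\geq0$. Any other directed cycle is a cycle $C$ with a direction, and its length is $v_C(\rho)+|C^-|-|C^+|$. Taking both directions we obtain the condition $v_C(\rho)\geq\varepsilon(C)$.

The function $v_C$ is additive, and it is nonnegative on the monomials of $R$. So it extends to a discrete valuation which is nonnegative on $R$. The ideal $\qq_C$ is the contraction of a nonzero proper ideal of the valuation ring. Hence it is primary and integrally closed, and the remaining assertions follow.
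\end{proof}

\end{document}
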